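\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Short Proofs for Nyldon Words and Nyldon-like Sets]{Short Proofs for Nyldon Words and Nyldon-like Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garg introduced Nyldon-like sets as a generalization of Grinberg's Nyldon words. He proved that such a set factorizes every word uniquely, contains one conjugate of each primitive word, and gives a circular code in each length. He also proved that the factorization of a power $w^k$ of a primitive word contains at least $k-\lfloor\log_2|w|\rfloor-2$ copies of a conjugate of $w$. In this paper, we give short, self-contained proofs of these theorems. Unique factorization takes one induction, and the rest follows from two inequalities for the first factor of a word. Along the way, we show that unique factorization needs only the right Hall condition, which answers a question of Garg, and that the logarithmic bound is asymptotically sharp for Nyldon-like sets.
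\end{abstract}

\maketitle

\section{Introduction}

By the Chen--Fox--Lyndon theorem \cite{cfl}, each word is a nonincreasing product of Lyndon words in exactly one way. In 2014, Grinberg \cite{grinberg} asked what happens with the opposite order, calling a word \emph{Nyldon} when it is not a lexicographically nondecreasing product of shorter Nyldon words. Charlier, Philibert, and Stipulanti \cite{cps} showed that factorization is again unique, and deduced from a theorem of Sch\"utzenberger \cite{schutzenberger} that each primitive word has exactly one Nyldon conjugate. Later work has considered infinite Nyldon words \cite{fhn} and the factorizations of the Fibonacci and Thue--Morse words \cite{kishi}.

Garg \cite{garg} extended both results to a class of ordered sets of words that he called \emph{Nyldon-like}. He also solved two problems from \cite{cps} by proving that the words of a fixed length form a circular code, and that the factorization of a high power of a word is periodic apart from logarithmically many periods. His proofs analyze a contraction algorithm of Melan\c{c}on \cite{melancon}. For unique factorization, he shows that a block preservation condition survives each contraction. For powers, he follows a disturbance as it travels through the copies of a word, recording its progress in a state with three components that can change in eight ways.

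In this paper, we prove the same theorems, with the same constants, without analyzing the algorithm. We work instead with the first factor $F(v)$ of the factorization of a word $v$. Two inequalities describe how $F(v)$ changes when a word $g$ of the set is placed in front of $v$. The conjugacy and circular code theorems each take a few lines from there. For powers, we use the first copy of $g$ as it stands, split every later copy into two smaller words of the set, and apply induction to the shorter of the two. Each copy spent halves the length, which gives the logarithm.

Several ingredients come from earlier work. Part (a) of Lemma~\ref{lem:suffix} is proved as in \cite[Theorem 14]{cps}, and part (b) shortens the argument of \cite[Theorem 13]{cps} by starting from a different suffix. Lemma~\ref{lem:hall} is the usual rule for building Hall words \cite{melancon,reutenauer,viennot}, and Lemma~\ref{lem:absorb} is the inner loop of the factorization algorithm of \cite{cps}. The closure property \eqref{eq:closed} is familiar from Lazard elimination; see \cite{pr,reutenauer}, where Hall sets are also constructed from suitable orders. Garg's logarithm comes from a halving argument too, applied to the number of blocks in the algorithm. We prove everything we use, and no result of these papers is assumed.

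In Section 2, we give the definitions and state the theorems. In Section 3, we prove unique factorization and the two inequalities. We apply them to conjugates and circular codes in Section 4, and to powers in Section 5. Section 6 discusses some remaining questions. We do not revisit the separate results of \cite[Sections 5--7]{garg} on running times, the Lazard procedure, and Lyndon words.

\section{Background}

Let $A$ be a finite ordered alphabet with at least two letters. We write $A^*$ for the set of words, $\varepsilon$ for the empty word, and $|w|$ for the length of $w$. A prefix or suffix of $w$ is \emph{proper} if it differs from $w$. The words $uv$ and $vu$ are \emph{conjugate}, and a nonempty word is \emph{primitive} if it is not of the form $z^r$ with $r\ge2$. A set $X$ of nonempty words is a \emph{circular code} if no word is a product of elements of $X$ in two ways, and $uv,vu\in X^*$ implies $u,v\in X^*$.

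Let $G$ be a set of nonempty words with a total order $\prec$. We call its elements \emph{$G$-words}, and a \emph{$G$-suffix} is a suffix that lies in $G$. A \emph{factorization} of $w$ will always mean a sequence $(g_1,\dots,g_r)$ of $G$-words with $w=g_1\cdots g_r$ and $g_1\preceq\cdots\preceq g_r$. The empty word has the empty factorization.

\begin{definition}\label{def:main}
Consider the following conditions on $(G,\prec)$.
\begin{itemize}
\item[(R)] A nonempty word is in $G$ if and only if it has no factorization with at least two factors.
\item[(H)] If $f,g,fg\in G$, then $g\prec fg$.
\item[(N)] If $f,g,fg\in G$, then $f\prec fg$.
\end{itemize}
The set is \emph{Nyldon-like} if it satisfies (R) and (N). It is a \emph{right Hall set} if it satisfies (H) and every word has exactly one factorization.
\end{definition}

These are the definitions of \cite{garg}, except that we do not need $\prec$ to agree with the given order on letters. The Nyldon words are the set defined by (R) when $\prec$ is the lexicographic order. They satisfy (N) because a word is lexicographically larger than its proper prefixes.

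Under (R), every letter is in $G$ and every word has at least one factorization. Also, $f,g,fg\in G$ forces $f\succ g$, so (N) implies (H). Finally, if every word has exactly one factorization, then (R) holds. Thus the first theorem below applies both to Nyldon-like sets and to right Hall sets.

\begin{theorem}\label{thm:main}
Suppose $(G,\prec)$ satisfies \textup{(R)} and \textup{(H)}.
\begin{enumerate}
\item Every word has exactly one factorization. The last factor of a nonempty word is its longest $G$-suffix, and a $G$-word is larger than each of its proper $G$-suffixes.
\item Every $G$-word is primitive, and every primitive word has exactly one conjugate in $G$.
\item For each $\ell\ge1$, the $G$-words of length $\ell$ form a circular code.
\end{enumerate}
\end{theorem}

In \cite{garg}, parts (1) and (2) are proved for Nyldon-like sets (Theorems 3.10 and 3.12 and Corollary 3.15), and part (3) for right Hall sets (Theorem 4.11). Question 3.19 there asks whether (R) and (H) suffice for unique factorization, and whether this has an elementary proof. Our proof of part (1) answers both positively. The next two statements are Theorem 4.4, Corollary 4.5, and Theorem 4.6 of \cite{garg}.

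\begin{theorem}\label{thm:power}
Let $(G,\prec)$ be Nyldon-like, let $n\in G$, and let $k>\log_2|n|$ be an integer. For every word $a$, the first factor $x$ of $n^ka$ has $n$ as a prefix and satisfies $x\succeq n$. Moreover, $sn^ka\notin G$ for every nonempty suffix $s$ of $n$.
\end{theorem}

\begin{corollary}\label{cor:power}
Let $(G,\prec)$ be Nyldon-like, let $w$ be a primitive word with conjugate $n\in G$, and put $K=\lfloor\log_2|w|\rfloor+2$. There are $G$-words $p_1,\dots,p_i,s_1,\dots,s_j$ such that, for all $k\ge K$, the factorization of $w^k$ is
\[
(p_1,\dots,p_i,\underbrace{n,\dots,n}_{k-K},s_1,\dots,s_j).
\]
For Nyldon words, the same holds with $K=\lfloor\log_2|w|\rfloor+1$.
\end{corollary}

\section{Unique Factorization and First Factors}

In this section and the next, we assume (R) and (H). If $g\in G$ is not a letter, we write $g=g'g''$, where $g''$ is the longest proper $G$-suffix of $g$. Such a suffix exists since letters are $G$-words.

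\begin{lemma}\label{lem:suffix}
Let $w$ be a nonempty word.
\begin{enumerate}
\item[(a)] Every factorization of $w$ ends with the longest $G$-suffix of $w$.
\item[(b)] If $w\in G$ is not a letter, then $w'\in G$ and $w'\succ w''$, and every proper $G$-suffix of $w$ is smaller than $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together by induction on $|w|$.

(a) Let $(g_1,\dots,g_r)$ be a factorization of $w$. A suffix of $w$ longer than $g_r$ has the form $yg_{i+1}\cdots g_r$, where $i<r$ and $y$ is a nonempty suffix of $g_i$. Take a factorization of $y$. Its last factor is a $G$-suffix of $g_i$, so it is at most $g_i$ by (b) for $g_i$. Appending $g_{i+1},\dots,g_r$ therefore gives a factorization of $yg_{i+1}\cdots g_r$ with at least two factors. Hence this suffix is not in $G$.

(b) Let $f$ be the last factor of a factorization of $w'$. Then $f\succ w''$, since otherwise appending $w''$ would give a factorization of $w$ with at least two factors. Suppose $f\ne w'$. Then $fw''$ is a proper suffix of $w$, so its longest $G$-suffix is $w''$. By (a), a factorization of $fw''$ ends with $w''$. The preceding factors form a factorization of $f\in G$, so the whole factorization is $(f,w'')$. This contradicts $f\succ w''$.

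Thus $w'=f\in G$, and (H) gives $w''\prec w$. Any other proper $G$-suffix of $w$ is a proper $G$-suffix of $w''$, and so is smaller than $w''$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:suffix}(a), a nonempty word determines its last factor. Removing that factor and repeating gives uniqueness. The other assertions are contained in the lemma.
\end{proof}

We can now define $F(v)$ to be the first, and hence smallest, factor of a nonempty word $v$. To avoid special cases, we put $F(\varepsilon)=+\infty$, and we put $g''=-\infty$ when $g$ is a letter. These symbols lie above and below all $G$-words, respectively.

\begin{lemma}\label{lem:hall}
If $f,g\in G$ and $f''\preceq g\prec f$, then $fg\in G$ and $(fg)''=g$.
\end{lemma}

\begin{proof}
Let $u$ be $f$ with its first letter removed. By Lemma~\ref{lem:suffix}(a), the factorization of $u$ is empty or ends with $f''$, so appending $g$ gives the factorization of $ug$. Hence $g$ is the longest $G$-suffix of $ug$, that is, the longest proper $G$-suffix of $fg$. If $fg$ were not in $G$, its factorization would end with $g$ and would therefore be $(f,g)$. This is impossible because $f\succ g$.
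\end{proof}

\begin{lemma}\label{lem:absorb}
Let $v$ have factorization $(v_1,\dots,v_r)$, and let $g\in G$ satisfy $g''\preceq F(v)$. Then $F(gv)=gv_1\cdots v_i$ for some $i\ge0$, and the words $g,\ gv_1,\ \dots,\ gv_1\cdots v_i$ all lie in $G$. If $g\succ F(v)$, then $i\ge1$.
\end{lemma}

\begin{proof}
We induct on $r$. If $g\preceq F(v)$, as is the case when $r=0$, then $(g,v_1,\dots,v_r)$ is the factorization of $gv$ and we take $i=0$. Otherwise, Lemma~\ref{lem:hall} gives $gv_1\in G$ and $(gv_1)''=v_1\preceq F(v_2\cdots v_r)$. Now apply the inductive hypothesis to $gv_1$ and $v_2\cdots v_r$.
\end{proof}

The following two inequalities are our main tool.

\begin{lemma}\label{lem:first}
Let $g\in G$, and let $v$ be any word.
\begin{enumerate}
\item[(a)] If $g\preceq F(v)$, then $F(gv)=g$. If $g\succ F(v)$, then $F(gv)\succ F(v)$. In particular, $F(gv)\succeq\min(g,F(v))$.
\item[(b)] If \textup{(N)} holds and $g''\preceq F(v)$, then $F(gv)$ has $g$ as a prefix and $F(gv)\succeq g$.
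\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $g\preceq F(v)$, we can prepend $g$ to the factorization of $v$. For $g\succ F(v)$, we induct on $|g|$. If $g''\preceq F(v)$, then Lemma~\ref{lem:absorb} gives $F(gv)=gv_1\cdots v_i$ with $i\ge1$, and (H) gives $F(gv)\succ v_i\succeq F(v)$. Otherwise $g$ is not a letter and $g'\succ g''\succ F(v)$. The inductive hypothesis for $g''$ gives $F(g''v)\succ F(v)$, and then the one for $g'$ gives
\[
F(gv)\succeq\min\bigl(g',F(g''v)\bigr)\succ F(v).
\]

(b) By (N), the words $g,\ gv_1,\ \dots,\ gv_1\cdots v_i=F(gv)$ of Lemma~\ref{lem:absorb} are increasing.
\end{proof}

Applying part (a) repeatedly, we see that for $G$-words $t,g_1,\dots,g_r$ and any word $v$,
\begin{equation}\label{eq:closed}
g_1,\dots,g_r\succeq t\ \text{ and }\ F(v)\succeq t
\quad\Longrightarrow\quad F(g_1\cdots g_rv)\succeq t.
\end{equation}

\section{Conjugates and Circular Codes}

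The remaining parts of Theorem~\ref{thm:main} rest on the fact that $F$ decreases across any cut of a $G$-word.

\begin{lemma}\label{lem:cut}
If $u,v$ are nonempty and $uv\in G$, then $F(u)\succ F(v)$.
\end{lemma}

\begin{proof}
Let $(u_1,\dots,u_r)$ be the factorization of $u$, and suppose $u_1\preceq F(v)$. By \eqref{eq:closed}, we have $F(u_2\cdots u_rv)\succeq u_1$, so $F(uv)=u_1$. But $F(uv)=uv$, which is longer than $u_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:cut}, the words $uv$ and $vu$ cannot both be in $G$ when $u,v$ are nonempty. So a word has at most one conjugate in $G$. Taking $u=z$ and $v=z^{r-1}$ shows that $z^r\notin G$ for $r\ge2$.

Given a primitive word, choose a conjugate whose first factor is as large as possible, and let $(g_1,\dots,g_r)$ be its factorization. If $g_r\succ g_1$, then Lemma~\ref{lem:first}(a) gives $F(g_rg_1\cdots g_{r-1})\succ g_1$, contrary to our choice. So all the factors are equal. A conjugate of a primitive word is primitive, and hence $r=1$.
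\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $X$ be the set of $G$-words of length $\ell$. Since they have equal lengths, no word is a product of them in two ways. Suppose $uv,vu\in X^*$. If $\ell$ divides $|u|$, then $u,v\in X^*$. Otherwise, write $uv$ around a circle and mark the cuts of both decompositions into words of $X$. The two kinds of cuts alternate. They divide the circle into nonempty words $z_1,\dots,z_{2m}$ with $z_iz_{i+1}\in X$ for every $i$ modulo $2m$. Lemma~\ref{lem:cut} then gives $F(z_1)\succ F(z_2)\succ\cdots\succ F(z_{2m})\succ F(z_1)$, a contradiction.
\end{proof}

\begin{remark}
Garg's statements include the correctness of Melan\c{c}on's algorithm. We have not used this, but it follows from Lemma~\ref{lem:hall} by the standard invariant \cite{melancon}. The algorithm starts with the letters of $w$ as blocks, and repeatedly joins a smallest block $b$ to a strictly larger left neighbor $f$. In the linear version, the first block is instead removed and output whenever it is smallest.

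At every stage, the blocks are $G$-words and $x''\preceq y$ for all blocks $x,y$. Indeed, this holds at the start, and a join creates $fb\in G$ with $(fb)''=b\prec fb$, after which $x''\preceq b\preceq y$ for all blocks $x,y$. In particular, the smallest block never decreases, so the output of the linear version is the factorization of $w$. The circular version stops when all blocks are equal. For primitive $w$, it therefore ends with a single block, the conjugate of $w$ in $G$.
\end{remark}

\section{Powers of Words}

We now assume that $(G,\prec)$ is Nyldon-like. To make an induction possible, we allow other $G$-words to stand between the copies of the repeated word. Case (ii) below is needed only for the sharper constant for Nyldon words.

\begin{lemma}\label{lem:halving}
Let $t\preceq g$ be $G$-words, and let $g_1,\dots,g_r\succeq t$ be $G$-words, at least $k\ge0$ of which equal $g$. Let $a$ be a word, and suppose that either
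\begin{enumerate}
\item[(i)] $|g|<2^k$, or
\item[(ii)] $|g|<2^{k+1}$ and every letter of $g$ is at most $F(a)$.
\end{enumerate}
Then $F(g_1\cdots g_ra)\succeq t$.
\end{lemma}

\begin{proof}
We induct on $k$. If $k=0$, then (ii) must hold and $g$ is a letter. So $F(a)\succeq g\succeq t$, and \eqref{eq:closed} applies.

Suppose $k\ge1$. Let $g_i$ be the first copy of $g$, and put $v=g_{i+1}\cdots g_ra$. By \eqref{eq:closed}, it is enough to show that $F(gv)\succeq t$. If $g$ is a letter, this follows from Lemma~\ref{lem:first}(b).

Otherwise, replace each copy of $g$ among $g_{i+1},\dots,g_r$ by the two terms $g',g''$. Since $g'\succ g''$, every term of the new sequence is at least $\min(t,g'')$. Let $h$ be the shorter of $g'$ and $g''$, choosing either in case of a tie. Then $h$ occurs at least $k-1$ times and $|h|\le|g|/2$, so $h$ satisfies (i) or (ii) with $k-1$ in place of $k$. By induction,
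\[
F(v)\succeq\min(t,g'').
\]
If $F(v)\succeq t$, then $F(gv)\succeq t$ by \eqref{eq:closed}. If $F(v)\succeq g''$, then $F(gv)\succeq g\succeq t$ by Lemma~\ref{lem:first}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
We have $k\ge1$, and we claim that $F(n^{k-1}a)\succeq n''$. This is trivial if $n$ is a letter. Otherwise, write $n^{k-1}=(n'n'')^{k-1}$ and apply Lemma~\ref{lem:halving}(i) with $t=n''$ and with $g$ the shorter of $n',n''$, whose length is less than $2^{k-1}$.

By Lemma~\ref{lem:first}(b), the word $x=F(n^ka)$ therefore has $n$ as a prefix and satisfies $x\succeq n$. The last factor of a nonempty suffix $s$ of $n$ is a $G$-suffix of $n$, so it is at most $n$. Hence the factorizations of $s$ and $n^ka$ concatenate to a factorization of $sn^ka$ with at least two factors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Write $w=uv$ and $n=vu$ with $u$ nonempty, so that
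\[
w^k=u\cdot n^{k-K}\cdot n^{K-1}v.
\]
The factors of $u$ are at most $n$, as in the previous proof. So it suffices to show that $F(n^{K-1}v)\succeq n$, for then we may take the $p$'s and $s$'s to be the factors of $u$ and of $n^{K-1}v$. For $K=\lfloor\log_2|n|\rfloor+2$, this is Theorem~\ref{thm:power}.

Now let $G$ be the Nyldon words and $K=\lfloor\log_2|n|\rfloor+1$. A Nyldon word $g$ begins with its largest letter. This follows by induction on $|g|$, since $g'\succ g''$ implies that the first letter of $g'$ is at least that of $g''$. Either $v$ is empty or $F(v)$ begins with the first letter of $n$, so in both cases every letter of $n$ is at most $F(v)$. As $|n|<2^K$, Lemma~\ref{lem:halving}(ii) with $t=g=n$ gives $F(n^{K-1}v)\succeq n$.
\end{proof}

By the corollary, there is a constant $K(w)\le K$ such that exactly $k-K(w)$ factors of $w^k$ equal $n$ for all large $k$. Garg asks for the best bound on $K(w)$ for Nyldon-like sets \cite[Question 8.1]{garg}. The following example, in which every split in the proof of Lemma~\ref{lem:halving} is into equal halves, settles this asymptotically.

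\begin{example}\label{exa:sharp}
Order words first by length and then lexicographically, and define $G$ by (R). Clearly (N) holds. If $f\succ g$ are $G$-words of equal length, then $fg\in G$ and $(fg)''=g$ by Lemma~\ref{lem:hall}.

Let $d\ge1$, and let $n$ be the product, in decreasing order, of $2^d$ distinct $G$-words of the same length $L$. For $0\le h\le d$, cut $n$ into pieces of length $2^hL$, which we call the pieces of \emph{level} $h$, and let $q_h$ be the first of them. The pieces of each level are strictly decreasing, so by induction on $h$ they are all $G$-words. We claim that
\[
F(n^hq_0)=q_h\quad\text{for }0\le h<d,\qquad\text{and}\qquad F(n^dq_0)\succ n.
\]
The case $h=0$ is clear. For $1\le h\le d$, put $v=n^{h-1}q_0$, so that $F(v)=q_{h-1}$ by induction, and let $b_1,\dots,b_m$ be the pieces of level $h$. Since $b_m''$ is a piece of level $h-1$, we have $b_m''\preceq F(v)\prec b_m$. By Lemma~\ref{lem:absorb}, the word $F(b_mv)$ is longer than $b_m$, and so is larger than $b_1$. For $h=d$, this is the claim. For $h<d$, the number $m$ is even, and $b_2b_3,\dots,b_{m-2}b_{m-1}$ are $G$-words longer than $b_1$. Then \eqref{eq:closed} gives $F(b_2\cdots b_mv)\succeq b_1$, so $F(nv)=b_1=q_h$.

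Write $n=q_0u$ and put $w=uq_0$. For $k>d$, we have $w^k=u\cdot n^{k-d-1}\cdot n^dq_0$. The factors of $u$ are smaller than $n$ and those of $n^dq_0$ are larger, so $K(w)=d+1$.

If $A$ has at least $2^d$ letters, we can take $L=1$ and obtain $K(w)=\log_2|w|+1$. Over a fixed alphabet, Theorem~\ref{thm:main}(2) shows that the number of $G$-words of length $L$ grows exponentially, so we can take $L=O(d)$. Thus, even over two letters, there are arbitrarily long words $w$ with
\[
K(w)\ge\log_2|w|-\log_2\log_2|w|-O(1).
\]
\end{example}

\section{Further Directions}

Garg also asks whether a constant $K(w)$ exists for \emph{Viennot sets}, the right Hall sets in which $f,g,fg\in G$ implies $fg\prec f$ \cite[Question 8.2]{garg}. It does, and it is at most $1$. Reversing both the words and the order of a Viennot set gives a set satisfying (R) and (H). So Theorem~\ref{thm:main}(1) shows that every proper prefix of $n\in G$ that lies in $G$ is larger than $n$. If $w=uv$ and $n=vu$ with $u$ nonempty, it follows that $F(v)\succ n$. The factorization of $w^k$ then consists of the factors of $u$, followed by $k-1$ copies of $n$, followed by the factors of $v$.

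Example~\ref{exa:sharp} depends on ordering words by length, and it says nothing about the lexicographic order. We leave open the following part of \cite[Question 8.1]{garg}.

\begin{question}
For Nyldon words, is $K(w)$ bounded by an absolute constant?
\end{question}

The example shows that a positive answer would have to use more about the lexicographic order than condition (N).

\end{document}
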